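\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Ps}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\hrk}{hrk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The order of magnitude of the cohomology rank\\ of moment-angle complexes}
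\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a simplicial complex of dimension $n-1$ with $m$ vertices and
$f(K)$ simplices. Ustinovsky~\cite{U} and Cao and L\"u~\cite{CL} proved that
the rational cohomology rank of the moment-angle complexes $\Zs_K$ and
$\R\Zs_K$ is at least $2^{m-n}$. We determine this rank for every $K$, up to
a factor depending only on the dimension: it lies between $c_nf(K)2^m$ and
$f(K)2^m$, where $c_n=2^{-(32n)^n}$. It follows that for fixed $n$ the least
possible rank is asymptotic to $\gamma_nm2^m$ with $\gamma_n>0$, which gives
the order of growth in a problem of Dai and Yu~\cite{DY1}. The original bound
suggests that $\gamma_n$ should be at least exponential in $-n$. We disprove
this by showing that $\gamma_n^{1/n}\to0$. The examples are random gluings of
nerves of slab arrangements.
\end{abstract}

\section{Random full subcomplexes}

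In this section we express the cohomology rank as an expectation and follow
it through two operations on complexes.

Let $K$ be a simplicial complex whose set of vertices is $[m]$. A simplex
with $k$ vertices is called a \emph{$k$-set} of $K$. We write $f_k(K)$ for the
number of $k$-sets, so that $f_0(K)=1$, and put $f(K)=\sum_kf_k(K)$. The full
subcomplex on $\omega\subset[m]$ is denoted by $K_\omega$. Coefficients are
rational unless stated otherwise.

\begin{definition}
We set
$$\beta(K)=\sum_{i\ge-1}\dim\tilde H_i(K),\qquad
\bar\beta(K)=2^{-m}\sum_{\omega\subset[m]}\beta(K_\omega).$$
\end{definition}

Let $\hrk X=\sum_i\dim H^i(X)$. The cohomology of each of the polyhedral
products $\Zs_K=(D^2,S^1)^K$ and $\R\Zs_K=(D^1,S^0)^K$ is, up to shifts of
degree, the sum of all the groups $\tilde H^*(K_\omega)$; see~\cite{BP,BBCG}.
Hence
\begin{equation}\label{hochster}
\hrk\Zs_K=\hrk\R\Zs_K=2^m\bar\beta(K).
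\end{equation}

\begin{examples}
If $K$ is a simplex, then $\bar\beta(K)=2^{-m}$. If $K$ consists of $m$ points,
then $\bar\beta(K)=m/2-1+2^{1-m}$.
\end{examples}

\begin{definition}
Let $G$ be a complex on the vertex set $V$. Its \emph{inflation}
$G\langle b\rangle$ consists of the subsets of $V\times[b]$ whose projections
to $V$ are simplices of $G$.
\end{definition}

\begin{lemma}\label{operations}
{\rm(a)} $\bar\beta(K\sqcup K')\le\bar\beta(K)+\bar\beta(K')+1$.

{\rm(b)} $\bar\beta(G\langle b\rangle)=\E\,\beta(G_\omega)$, where $\omega$ omits
each vertex of $G$ independently with probability $2^{-b}$.
\end{lemma}
\begin{proof}
Inequality (a) holds for $\beta$, and we average it. For (b), take a subset of
$V\times[b]$ with projection $\omega$, and choose one of its elements over each
point of $\omega$. The full subcomplex on this subset retracts onto the chosen
copy of $G_\omega$ by a map contiguous to the identity.
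\end{proof}

\section{Slab arrangements}

This section and the next one prepare the examples of
Theorem~\ref{decay}. They are not used in the lower bound,
Theorem~\ref{main}.

\begin{definition}
A \emph{slab} in $\R^d$ is the preimage of a bounded open interval under a
nonzero linear form. An \emph{arrangement} is a locally finite
$\Z^d$-periodic collection of slabs, defined by finitely many forms any $d$ of
which are linearly independent. We require that the coordinates be among the
forms, and that their slabs be the \emph{coordinate slabs} $i<x_j<i+1$,
$i\in\Z$.
\end{definition}

Let $\Ns$ be the nerve of an arrangement. A $d$-set of coordinate slabs in
$\Ns$ is called a \emph{cube}. A $(d-1)$-cochain is called \emph{compact} if it
is supported on finitely many $d$-sets, each having bounded intersection.

\begin{proposition}\label{slabs}
For every integer $C\ge1$ there are $n_0>d\ge3$ and an arrangement in $\R^d$,
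defined by integer forms, with the following properties.

{\rm(a)} The union of the slabs is $\R^d\setminus\Z^d$, and no point lies in
more than $n_0$ slabs.

{\rm(b)} After the removal of at most $t=Cn_0$ slabs, every compact cocycle of
the nerve that vanishes on all cubes is zero. This holds over any field.
\end{proposition}

The proof takes three lemmas. Suppose that finitely many slabs have been
removed from an arrangement. A \emph{gap} of a form is a connected component
of the complement of its remaining slabs. A \emph{hole} is a nonempty
intersection of gaps, one for each form. The holes are disjoint compact convex
sets, and their complement $W$ is the union of the remaining slabs.

The nerve of the remaining slabs is homotopy equivalent to $W$, by the
piecewise linear map sending the barycentre of each simplex to a point of the
corresponding intersection. By Alexander duality, winding numbers identify
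$H_{d-1}(W)$ with the space of finitely supported functions on the holes. If
$O$ is open and convex, then the nerve $\Ns(O)$ of the intersections of the
slabs with $O$ is a subcomplex, equivalent in the same way to $W\cap O$.

Choose $d$ forms, and a pair of disjoint remaining slabs for each of them. The
$2^d$ transversals make up a $(d-1)$-cycle, which we call an \emph{octahedron}.
With a suitable orientation its winding number is $1$ at the holes lying
between the two slabs of every pair, and $0$ at the other holes.

\begin{definition}
A finitely supported function $\mu$ on the holes is \emph{$j$-balanced} if it
has zero sum over the holes in every intersection of at most $j$ gaps. For
$j=0$ this means that its total sum is zero.
\end{definition}

The restriction of a $j$-balanced function to a gap is $(j-1)$-balanced.
Balanced functions are a variant of null designs, and the doubling of the
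support in Lemma~\ref{spread} is the familiar argument for those;
cf.~\cite{FP}.

\begin{lemma}\label{charge}
Suppose that a nonzero compact cocycle $c$ vanishes on all cubes. Then there
is a nonzero $(d-1)$-balanced function $\mu$ such that the holes of its support
are covered by the closures of the removed coordinate slabs.
\end{lemma}
\begin{proof}
Let $\mu(H)$ be the value of $c$ on the class winding once around the hole $H$
and around no other. This class is carried by $\Ns(O)$ for a small convex
neighbourhood $O$ of $H$. So $\mu(H)=0$ for all distant holes.

A $d$-set in the support of $c$ can be completed by distant slabs to an
octahedron containing no other $d$-set of the support. Therefore $\mu\ne0$.
Given gaps of $d-1$ different forms, take the two slabs adjacent to each of
them. Add two distant slabs of one more form, on opposite sides of the support
of $\mu$. The cocycle vanishes on the resulting octahedron, so $\mu$ has zero
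sum over the intersection of the gaps. The case of fewer gaps follows by
summation.

Finally, let $H$ be a hole not covered by the closures of the removed
coordinate slabs. Then all its coordinate gaps are hyperplanes. So $H$ is a
point of $\Z^d$, and it is the only hole enclosed by an octahedron of cubes.
Hence $\mu(H)=0$.
\end{proof}

\begin{lemma}\label{spread}
Suppose that all slabs have width at least $w$ and that $2^{d-1}-1>N2^{d/2}$.
Let $\mu\ne0$ be $(d-2)$-balanced, and mark a point in each hole of its
support, with at most one exception. Then some $N$ marked points have pairwise
distances at least $w\sqrt d/4$.
\end{lemma}
\begin{proof}
A nonzero function with zero sum has two holes in its support, and they lie in
different gaps of some form. Restrict $\mu$ to each of these two gaps and
repeat. We obtain a binary tree of depth $d-1$ whose leaves are holes of the
support, such that the two branches at each node are separated by a slab. At
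least $2^{d-1}-1$ leaves are marked. If the assertion fails, then $N$ balls of
radius $w\sqrt d/4$ cover their marked points, and one ball contains a set $X$
of more than $2^{d/2}$ of them.

Choose $x\in X$ uniformly and reveal its path from the root step by step. Let
$p_i$ be the conditional probability of turning left at step $i$, and put
$S=\sum_i\E\,p_i(1-p_i)$. The conditional means of $x$ form a martingale, and
its two possible values at each step are at distance at least $w$. Thus
$w^2S\le\E|x-\E x|^2\le w^2d/16$. On the other hand, the binary entropy of $p$
is at most $2\sqrt{p(1-p)}$. By the chain rule and the Cauchy--Schwarz
inequality,
$$d/2<\log_2|X|\le2\sum_i\E\sqrt{p_i(1-p_i)}\le2\sqrt{dS}.$$
So $S>d/16$, a contradiction.
\end{proof}

\begin{lemma}\label{directions}
For every $s\ge2$ there is $N\ge2$ with the following property. For every $d$
there are $k\ge Nd$ vectors $u_1,\dots,u_k\in\Q^d$ of length at most $2\sqrt d$,
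in linearly general position together with the coordinate vectors, such that
the following holds. If $y_1,\dots,y_N\in\R^d$ have pairwise distances at least
$1/4$, then for at least half of the indices $j$ some $s$ of the numbers
$\langle u_j,y_i\rangle$ differ pairwise by more than $2$.
\end{lemma}
\begin{proof}
For a finite configuration $y$ in a Euclidean space, let $U(y)$ be the set of
vectors $u$ for which some $s$ of the numbers $\langle u,y_i\rangle$ differ
pairwise by more than $2$. The standard Gaussian measure of $U(y)$ depends only
on the pairwise distances in $y$, and is lower semicontinuous in them. Call
$y$ \emph{bad} if these distances are at least $1/4$ and the measure is at most
$0.9$. Subsets and limits of bad configurations are bad.

Suppose that there are arbitrarily large bad configurations. If $\rho$ is large
in terms of $s$, none of them has $s$ points at pairwise distances at least
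$\rho$. So each is covered by $s$ balls of radius $\rho$, and there are
arbitrarily large bad configurations of diameter at most $2\rho$. By Ramsey's
theorem and compactness, for every $r$ some regular simplex with $r$ vertices
is bad. Place its vertices on the coordinate axes of $\R^r$. Then the numbers
$\langle u,y_i\rangle$ are $r$ independent normal variables with a common
variance at least $1/32$, and for large $r$ this is a contradiction. We take
$N$ greater than the size of every bad configuration.

Now fix $d$. Condition a Gaussian vector on the event $|u|\le2\sqrt d$, which
has probability at least $3/4$. Then $U(y)$ has probability greater than $0.65$
for every configuration $y$ in the statement. Round the coordinates of $u$
towards zero to multiples of $1/\lambda$, where $\lambda$ is an integer. Each
$U(y)$ is a Boolean combination of at most $N^2$ half-spaces. Hence for large
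$\lambda$ the rounded vector lies in $U(y)$ with probability greater than $0.6$,
uniformly in $y$. For the same reason the sets $U(y)$ form a class of finite
Vapnik--Chervonenkis dimension. By the uniform law of large
numbers~\cite{VC}, there is $k\ge Nd$, independent of $\lambda$, such that with
probability at least $1/2$ every $U(y)$ contains at least half of $k$
independent rounded vectors. The probability that they are in general position
tends to $1$ as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{slabs}]
Put $s=8C+4$ and take $N$ from Lemma~\ref{directions}. Choose $d\ge3$ with
$2^{d-1}-1>N2^{d/2}$, and take the corresponding vectors $u_1,\dots,u_k$, with
common denominator $\lambda$. Put
$$a_j=\langle\lambda u_j,\cdot\,\rangle,\qquad n_0=2k+2d,\qquad t=Cn_0\le4Ck.$$
Let $q>0$ be a common multiple of all $d\times d$ determinants of the integer
forms $a_j$, and let $\Lambda=q^{-1}\Z^d$. At a point outside $\Lambda$, fewer
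than $d$ of the $a_j$ take integer values.

Let $B$ be a union of more than $t^d+2t(q+1)$ disjoint bases of the lattice
dual to $\Lambda$, such that $B$, the $a_j$ and the coordinates are together in
general position. Such bases exist because $SL_d(\Z)$ is Zariski dense in
$SL_d$. Choose numbers $\eta_b\in(0,1/4)$, $b\in B$, which together with $1$ are
linearly independent over $\Q$. We take them so small that the following
holds: if $y\in\Lambda$ and $|b(x-y)|\le\eta_b$ for all $b$ in one of the bases,
then $|b(x-y)|<1/4$ for all $b\in B$.

The arrangement consists of the coordinate slabs and, for $i\in\Z$, the slabs
\begin{gather*}
i-1<Ma_j(x)<i+1\qquad(1\le j\le k,\ M\nmid i),\\
\eta_b<\pm(b(x)-i)<\eta_b+\kappa\qquad(b\in B).
\end{gather*}
No $d+1$ of the hyperplanes $b(x)=i\pm\eta_b$ have a common point. By
periodicity we can choose $\kappa\in(0,1/4)$ so that no point lies in more than
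$d$ slabs of the second line. Finally we choose the integer $M$ so large that
\begin{itemize}
\item all slabs have width at least $w=1/(M\lambda\sqrt d)$, which for the
first line is automatic;
\item every $b\in B$ varies by less than $1/2$ on the intersection of $d$ slabs
belonging to different forms $a_j$.
\end{itemize}
The coordinate slabs cover $\R^d\setminus\Z^d$, no slab meets $\Z^d$, and a
point lies in at most $d+2k+d$ slabs. This proves (a).

Remove at most $t$ slabs. Call a hole \emph{small} if it is a single point of
$\Lambda$, and \emph{large} otherwise. In each large hole mark a point outside
$\Lambda$. We claim that
\begin{equation}\label{twosmall}
\text{the support of a nonzero $(d-2)$-balanced function has at least two small holes.}
\end{equation}
Otherwise Lemma~\ref{spread} gives marked points $x_1,\dots,x_N$ such that
Lemma~\ref{directions} applies to $y_i=M\lambda x_i$. For at least $k/2$ indices
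$j$, some $s$ of the numbers $Ma_j(x_i)$ differ pairwise by more than $2$. Each
of these $s$ points lies in its own removed slab of the form $a_j$, unless
$a_j(x_i)\in\Z$. The exception occurs for at most $Nd\le k$ pairs $(i,j)$. So at
least $sk/2-k>t$ slabs were removed, and this contradiction
proves~\eqref{twosmall}.

Suppose that (b) fails, and take $\mu$ from Lemma~\ref{charge}. Call $b\in B$
\emph{intact} if none of its slabs was removed. The gaps of an intact form are
the \emph{narrow} gaps $|b(x)-i|\le\eta_b$ and other gaps, which miss $\Lambda$.
By~\eqref{twosmall}, the restriction of $\mu$ to a gap missing $\Lambda$ is zero.
At least one of the bases is entirely intact. Therefore each hole $H$ of the
support determines a point $y(H)\in\Lambda$ such that, for every intact $b$, the
hole lies in the narrow gap containing $y(H)$.

Let $Y$ be the set of all these points, and let $Y_0\subset Y$ consist of those
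that come from large holes. The marked point of a large hole lies in $d$
removed slabs of different forms $a_j$. By the choice of $M$ these slabs
determine $y(H)$, so $|Y_0|\le t^d$. Pick $y\in Y$, outside $Y_0$ if possible. A
nonzero vector is annihilated by fewer than $d$ forms, and $|B|>t+dt^d$. Hence
some intact form $b_1$ distinguishes $y$ from every point of
$Y_0\setminus\{y\}$. If $Y=Y_0$, then the restriction of $\mu$ to the gap of $b_1$
containing $y$ contradicts~\eqref{twosmall}.

Thus $y\notin Y_0$. Choose further intact forms $b_2,\dots,b_{d-2}$, and let $\Pi$
be the plane through $y$ on which $b_1,\dots,b_{d-2}$ are constant. It misses
$Y_0$, so the holes of the support with $y(H)\in\Pi$ are just the points of
$Y\cap\Pi$. Let $b$ be any other intact form. Since $\mu$ is $(d-1)$-balanced,
the maximum of $b$ on $Y\cap\Pi$ is attained at least twice. Different forms $b$
have different directions of level lines in $\Pi$. So the convex hull of
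$Y\cap\Pi$ is a polygon with at least $|B|-t-d>2t(q+1)$ vertices.

By Lemma~\ref{charge}, these vertices are points of $\Lambda$ in the closures of
at most $t$ coordinate slabs. They therefore lie on at most $t(q+1)$ lines in
$\Pi$. A line contains at most two vertices of a convex polygon, and we have a
contradiction.
\end{proof}

\section{Blocks}

Here we turn the arrangement into a finite complex that behaves like a system
of long parity checks, even after the loss of many vertices. Fix $C$ and the
arrangement constructed above, with its numbers $d$, $n_0$ and $t$. Implied
constants depend only on these data. For a vector $z$ over $\F_2$ we write
$|z|$ for the size of its support.

\begin{definition}
A \emph{block} is a finite complex $Q$ with a distinguished vertex $v$ and a
family $P$ of $d$-sets not containing $v$, called \emph{ports}. We denote by $L$
the subcomplex formed by the ports and by all simplices that have fewer than
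$d$ vertices and do not contain $v$. A set $J$ of vertices is \emph{admissible}
if it omits at most $t$ vertices of $Q$.
\end{definition}

\begin{proposition}\label{block}
For every large integer $\ell$ there is a block with $\dim Q<n_0$ and
$f(Q)=\ell^{O(1)}$ such that the following holds for every admissible $J$.

{\rm(a)} The group $H_i(Q_J,L_J;\Z)$ vanishes for $i\ne d$, and is free of some
rank $r_J\ge1$ for $i=d$.

{\rm(b)} The boundary map $H_d(Q_J,L_J;\F_2)\to\F_2^P$ is injective, and its image
$D_J$ satisfies
$$\sum_{z\in D_J}x^{|z|}\le(1+x^2)^{r_J/4}(1+x^\ell)^{3r_J/4}\qquad(0\le x\le1).$$
\end{proposition}
\begin{proof}
Put $R=\ell^{d+1}$, $\Omega=(-R,R)^d$ and $Q^0=\Ns(\Omega)$. We enlarge $Q^0$ in
three steps.

\emph{Long relations.} The coefficients $\alpha_i$ of the form $a_1$ are nonzero.
After reflecting and permuting the coordinates we may assume that
$0<\alpha_1\le\dots\le\alpha_d$. Let $\sigma$ consist of the $d$ slabs $-1<x_j<0$
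and the slab $\ell\alpha_2<a_1(x)<\ell\alpha_2+2/M$. It is a minimal non-face of
$\Ns$, and $\partial\sigma$ winds once around exactly the points of
$$\Delta=\{x\in\Z_{\ge0}^d\mid a_1(x)\le\ell\alpha_2\}.$$
Hence, for a box $O$ of side $O(\ell)$, the cycle $\partial\sigma$ is homologous
modulo $2$ in $\Ns(O)$ to the sum $z$ of the smallest octahedra of cubes around
the points of $\Delta$. For each $x_2=0,\dots,\ell$ take the point
$x=(x_1,x_2,0,\dots,0)\in\Delta$ with the largest $x_1$. The cube $x+(0,1)^d$ has
exactly one corner in $\Delta$. Therefore $|z|\ge\ell$.

Take integer translates $(O_i,\sigma_i,z_i)$ of $(O,\sigma,z)$ such that the
boxes $O_i$ are disjoint and form a grid in $\Omega$. Their number can be taken
of order $(R/\ell)^d=\ell R^{d-1}$. Add all the simplices $\sigma_i$ to $Q^0$.

\emph{The cone.} Take the $(d-1)$-skeleton of a simplex on $t+d$ new vertices,
and add the cone over it with a new apex $v$.

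\emph{Probes.} Call a $d$-set \emph{exposed} if it lies in the base of this
cone, or if it lies in $Q^0$ and the intersection of its slabs is not contained
in $\Omega$. In the latter case either two of the slabs have the same form and
overlap, or the intersection has bounded diameter and meets $\partial\Omega$. So
there are $O(R^{d-1})$ exposed sets, and no cube is exposed. For each exposed
$\tau$ take $t+1$ new vertices $u$ and add the simplices $\tau\cup\{u\}$, which
we call \emph{probes}.

This defines $Q$. The ports are the cubes of $Q^0$ and, in each probe, the $d$
faces of codimension one containing its new vertex. The bounds on $\dim Q$ and
$f(Q)$ are clear.

(a) It suffices to show that over every field the homology is concentrated in
degree $d$; the inequality $r_J\ge1$ will follow from the proof of (b). Let $Q'$
be obtained from $Q$ by deleting $v$. The surviving part of the base of the cone
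is the $(d-1)$-skeleton of a nonempty simplex. So $H_*(Q_J,Q'_J)$ is concentrated
in degree $d$, and it remains to consider $(Q'_J,L_J)$.

This pair has no chains in degrees below $d-1$. In degrees above $d$ its
homology is that of $Q^0_J$. The latter complex is equivalent to an open subset
of $\R^d$, so it has no homology in degrees $\ge d$. Now let $c$ be a
$(d-1)$-cocycle of $Q'_J$ vanishing on the ports. Every surviving exposed set has
a surviving probe, so $c$ vanishes on the exposed sets. A simplex of $\Ns$ that
contains an unexposed $d$-set of $Q^0$ belongs to $Q^0$. Thus $c$, extended by
zero, is a compact cocycle of the nerve of all slabs not omitted by $J$. It
vanishes on the cubes, so $c=0$ by Proposition~\ref{slabs}.

(b) Let $\xi$ be a relative $d$-cycle modulo $2$. The coefficient of a probe in
$\xi$ equals the coefficient in $\partial\xi$ of any of its ports. Suppose that
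all these coefficients vanish. The part of $\xi$ in the cone is then a
top-dimensional cycle of a cone, hence zero. So
$\xi=\xi_0+\sum\epsilon_i\sigma_i$, where $\xi_0$ is a chain of $Q^0_J$. The cubes
form a join of $d$ discrete sets, and the smallest octahedra around the points
of $\Z^d$ are a basis of its top cycles. A cycle of cubes is therefore determined
by its winding numbers, and
\begin{equation}\label{kernel}
\partial\xi=\sum\epsilon_iz_i.
\end{equation}
The $z_i$ have disjoint supports. If $\partial\xi=0$, then $\xi=\xi_0$ is a
$d$-cycle of $Q^0_J$, hence a boundary. This proves injectivity.

Call $z_i$ \emph{good} if no slab omitted by $J$ meets $O_i$. Every good $z_i$
lies in $D_J$. A slab meets $O((R/\ell)^{d-1})$ boxes, so the number $r'$ of good
$z_i$ is of order $\ell R^{d-1}$. Choose disjoint sets of ports $P_1$ and $P_2$,
each consisting of one port from every probe and one port from the support of
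every $z_i$ that is not good. By~\eqref{kernel}, the kernel of either projection
$D_J\to\F_2^{P_j}$ is the span $D'$ of the good $z_i$. Hence
$r_J-r'\le|P_1|=O(R^{d-1})$, and $r'\ge3r_J/4$ for large $\ell$.

A subspace of dimension $j$ projects bijectively onto some $j$ coordinates, so
the sum of $y^{|z|}$ over it is at most $(1+y)^j$ for $y\in[0,1]$. Let $|z|_1$ and
$|z|_2$ be the weights of $z$ on $P_1$ and $P_2$. The Cauchy--Schwarz inequality
now gives
$$\sum_{z\in D_J/D'}x^{|z|_1+|z|_2}\le(1+x^2)^{r_J-r'}.$$
When we sum over a coset of $D'$, the support of each good $z_i$ contributes a
factor of the form $x^j+x^{|z_i|-j}\le1+x^\ell$. So the sum in (b) is at most
$(1+x^2)^{r_J-r'}(1+x^\ell)^{r'}$, and the assertion follows.
\end{proof}

\section{Cohomology rank}

Let $\mdim K$ be the least dimension of a maximal simplex of $K$.
Ustinovsky~\cite[Theorem~3.2]{U} proved that
$\hrk\R\Zs_K\ge2^{m-\mdim K-1}$. In particular, if $\dim K=n-1$, then
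\begin{equation}\label{old}
\hrk\Zs_K=\hrk\R\Zs_K\ge2^{m-n}.
\end{equation}
This inequality is also due to Cao and L\"u~\cite{CL}. It confirms the toral
rank conjecture for subtori of the standard torus acting on $\Zs_K$.

The exponent $m-n$ can be raised to the projective dimension of the face ring,
see~\cite{BR}. Boocher and Seiner~\cite{BS} gained a factor $3/2$ when this ring
is not a complete intersection, and Dai and Yu~\cite{DY1,DY2} described the
cases of equality. None of these lower bounds exceeds $2^m$. For closed
orientable manifolds $K$ there is also a bound in terms of the Betti numbers of
$K$ itself~\cite{KSV}. Dai and Yu~\cite[Question~3]{DY1} ask which complexes with
given $m$ and $n$ have the least rank, and point out that the minimum is not
known for $m>2n$.

Our main result estimates the rank from both sides for an arbitrary complex.

\begin{theorem}\label{main}
Let $K$ be a simplicial complex of dimension $n-1\ge0$ with $m$ vertices, and let
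$c_n=2^{-(32n)^n}$. Then
$$c_nf(K)\,2^m\le\hrk\R\Zs_K=\hrk\Zs_K\le f(K)\,2^m.$$
\end{theorem}

We start with a lemma. Maximal simplices are a standard source of cocycles in
the theory of random complexes, see for instance~\cite{Ka}. We shall use them to
carry homology from a very sparse random subcomplex to a dense one. Below
$f_k=f_k(K)$.

\begin{lemma}\label{transfer}
Let $k\ge1$ and $R\ge16$. Suppose that $f_k\ge Rf_{k-1}$ and
$(k+1)f_{k+1}\le Rf_k/32$. Then $\bar\beta(K)\ge2^{-R/16}R^{-k}f_k$.
\end{lemma}
\begin{proof}
Call a $k$-set \emph{light} if its link has at most $R/16$ vertices. The links of
all $k$-sets have $(k+1)f_{k+1}$ vertices in total, so at least half of the
$k$-sets are light.

Put $p=8/R\le1/2$. Give the vertices independent uniform labels in $[0,1]$. Let
$\omega_0\subset\omega$ be the sets of vertices with labels at most $p$ and at most
$1/2$. Let $X$ be the family of light $k$-sets that are maximal simplices of
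$K_{\omega_0}$. Then
$$\E|X|\ge\frac{f_k}2\,p^k\Bigl(1-\frac{pR}{16}\Bigr)=\frac{p^kf_k}4,\qquad
\E f_{k-1}(K_{\omega_0})=p^{k-1}f_{k-1}\le\frac{p^kf_k}8.$$
The space $Z$ of reduced cycles supported on $X$ has dimension at least
$|X|-f_{k-1}(K_{\omega_0})$. Hence $\E\dim Z\ge p^kf_k/8\ge R^{-k}f_k$.

Choose $X'\subset X$, depending only on $\omega_0$, such that taking coefficients is
an isomorphism $Z\to\Q^{X'}$. Let $X''$ consist of the members of $X'$ that are still
maximal in $K_\omega$. Given $\omega_0$, the vertices outside $\omega_0$ stay outside
$\omega$ independently, each with probability at least $1/2$. So each member of $X'$
belongs to $X''$ with probability at least $2^{-R/16}$.

A boundary in $K_\omega$ has coefficient zero at every maximal simplex. Taking
coefficients therefore defines a map $\tilde H_{k-1}(K_\omega)\to\Q^{X''}$, and the
cycles from $Z$ show that it is onto. Thus
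$\bar\beta(K)\ge\E|X''|\ge2^{-R/16}\,\E\dim Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound follows from~\eqref{hochster}, since $\beta(K_\omega)\le f(K)$.

Put $R_j=(32n)^{n-j+1}$ for $1\le j\le n$, and $R=R_1$. Choose $k\in\{0,\dots,n\}$
maximising $f_k/(R_1\cdots R_k)$. Then $f(K)\le(n+1)R^nf_k$. We claim that
$$\bar\beta(K)\ge2^{-R/16}R^{-n}f_k.$$
For $k=0$ this follows from~\eqref{old}. For $k\ge1$ maximality gives
$f_k\ge R_kf_{k-1}$. If $k<n$, it also gives
$(k+1)f_{k+1}\le nR_{k+1}f_k=R_kf_k/32$, while $f_{k+1}=0$ if $k=n$. So the claim
follows from Lemma~\ref{transfer} applied with $R_k$. Finally,
$(n+1)R^{2n}\le2^{15R/16}$ for all $n\ge1$, and therefore
$\bar\beta(K)\ge2^{-R}f(K)$.
\end{proof}

\begin{corollary}\label{minimum}
Let $h(m,n)$ be the least value of $\hrk\Zs_K$ over the complexes of dimension $n-1$
with $m$ vertices. For every $n\ge1$ the finite limit
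$$\gamma_n=\lim_{m\to\infty}\frac{h(m,n)}{m2^m}$$
exists, and $\gamma_n\ge c_n>0$.
\end{corollary}
\begin{proof}
By Lemma~\ref{operations}(a) the sequence $2^{-m}h(m,n)+1$, $m\ge n$, is subadditive.
So the limit exists by Fekete's lemma. The inequality follows from
Theorem~\ref{main}, because $f(K)\ge m$.
\end{proof}

\begin{remark}
In fixed dimension, then, \eqref{old} improves by a factor linear in $m$, and by no
more. Fixing $\mdim K$ alone allows no gain. Indeed, take the disjoint union of a
point and a simplex, and join it with a simplex on $n-1$ vertices. The result has
$\mdim K=n-1$ and rank exactly $2^{m-n}$.
\end{remark}

Comparing Corollary~\ref{minimum} with~\eqref{old}, one would like to have a single
inequality $\hrk\Zs_K\ge c\,\frac mn\,2^{m-n}$ valid for all $m$ and $n$, or at least
$\hrk\Zs_K\ge m\,2^{m-Cn}$ with an absolute constant $C$. Our second result shows that
both are false.

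\begin{theorem}\label{decay}
We have $\gamma_n^{1/n}\to0$ as $n\to\infty$. Thus for every $C$, all large $n$ and
all $m\ge m_0(n)$, some complex of dimension $n-1$ with $m$ vertices satisfies
$$\hrk\R\Zs_K=\hrk\Zs_K<m\,2^{m-Cn}.$$
\end{theorem}

We need the following form of L\"uck's approximation argument~\cite{L}. Its
application to locally convergent sequences is due to Elek~\cite{E}.

\begin{lemma}\label{luck}
Let $A$ and $A'$ be sequences of random integer matrices with $N\to\infty$ columns
and uniformly bounded operator norms. Suppose that for every $j$ the numbers
$N^{-1}\E\tr(A^{\top}A)^j$ and $N^{-1}\E\tr(A'^{\top}A')^j$ have the same limit. Then
$\E\dim\ker A-\E\dim\ker A'=o(N)$.
\end{lemma}
\begin{proof}
The expected spectral distributions of $A^{\top}A$ and $A'^{\top}A'$ have the same
weak limit. For either matrix the product of the nonzero eigenvalues is a positive
integer. So the proportion of eigenvalues in $(0,\delta)$ is $O(1/|\ln\delta|)$,
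uniformly in $N$. Hence in both cases the mass at $0$ tends to the mass of the limit
at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
Fix an integer $C\ge1$, and take $d$, $n_0$ and $t=Cn_0$ from
Proposition~\ref{slabs}. For large $n$ put
$$b=\lfloor n/n_0\rfloor,\qquad\varepsilon=2^{-b},\qquad\ell=4tb,$$
and let $Q$ be the block from Proposition~\ref{block}. Then $f(Q)=b^{O(1)}$, where
the exponent depends only on $C$. Let $V$ be the set of vertices of $Q$ other than
$v$. Let $\nu$ be the law of a random set $J$ omitting each vertex of $Q$
independently with probability $\varepsilon$. Put $r_J=0$ for inadmissible $J$, and
let $\bar r>0$ be the mean of $r_J$. In Steps 1--4 all these data are fixed and a new
parameter $g$ tends to infinity.

\emph{Step 1. Gluing.} Let $\Ps$ be a random family containing each $d$-element
subset of $[g]$ independently with probability $\pi=1/\ln g$. Put
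$T=\lfloor(1-\varepsilon)^d\pi\binom gd/\bar r\rfloor$. Choose
$\varphi_1,\dots,\varphi_T$ independently and uniformly among the injections
$V\to[g]$ that send all ports into $\Ps$. Extend them by $\varphi_i(v)=v_i$, where
$v_1,\dots,v_T$ are new vertices. Independently of all this, let $\omega$ omit each of
the $g+T$ vertices with probability $\varepsilon$. The \emph{type} of the $i$th copy of
$Q$ is $J_i=\varphi_i^{-1}(\omega)$.

We shall use the following counting fact. Consider the injections $V\to[g]$ with a
prescribed preimage of $\omega$ and, optionally, a prescribed image $\tau$ of one
$d$-element subset of $V$. Then the proportion of them that send $h$ other given
$d$-element subsets into $\Ps$ is $(1+o(1))\pi^h$. To see this, assume that
$|\omega\cap[g]|\sim(1-\varepsilon)g$ and that $\tau$ is prescribed. If there are any
such injections, the expected count has order $\pi^hg^{|V|-d}$. There are $O(g^j)$
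$d$-element sets with $j\ge1$ elements outside $\tau$, and the membership of one of
them in $\Ps$ affects the count by $O(g^{|V|-d-j})$. By the bounded differences
inequality, a relative error above $g^{-1/4}$ has probability at most
$\exp(-g^{1/2-o(1)})$. The case without $\tau$ is the same.

So, outside an event of superpolynomially small probability, all these estimates
hold at once, and the number $N$ of members of $\Ps$ contained in $\omega$ satisfies
$N\sim\bar rT$. The exceptional event contributes $o(1)$ to the expectations below.
We condition on $\Ps$ and $\omega\cap[g]$ outside it. The copies are then independent,
and each has type $J$ with probability $\nu(J)+o(1)$. Given the type, a port contained
in $J$ is sent to each of the $N$ sets with probability $(1+o(1))/N$.

Call a copy \emph{spoiled} if the image of one of its $d$-sets that is not a port
belongs to $\Ps$ or to another copy. By the counting fact this has probability
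$O(\pi+Tg^{-d})=o(1)$. Let $G^0$ consist of $\Ps$ and all subsets of $[g]$ with fewer
than $d$ elements. Let $G$ be the union of $G^0$, the unspoiled copies
$\varphi_i(Q)$, and the remaining points $v_i$. It has $g+T$ vertices and dimension
less than $n_0$, and it does not depend on $\omega$.

\emph{Step 2. Reduction to a matrix.} Every simplex of $Q$ outside $L$ contains either
$v$ or a $d$-set that is not a port. So the image of such a simplex in an unspoiled
copy lies neither in $G^0$ nor in another copy. Apart from isolated points, the chain
complex of $(G_\omega,G^0_\omega)$ is therefore the direct sum of the chain complexes of
the pairs $(Q_{J_i},L_{J_i})$ over the unspoiled copies.

For each admissible $J$ fix a basis of $H_d(Q_J,L_J;\Z)$. Let $A$ be the integer matrix
with $N$ columns that has $r_{J_i}$ rows for the $i$th copy, namely the images under
$\varphi_i$ of the boundaries of the basis elements. Suppose first that all copies are
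unspoiled and of admissible type. By Proposition~\ref{block}(a), the homology of
$G_\omega$ relative to the $(d-2)$-skeleton of $G^0_\omega$ then has total dimension
$$N+\sum r_{J_i}-2\rk A=2\dim\ker A+\sum r_{J_i}-N.$$
In general each exceptional copy changes this count by at most $2f(Q)$. The skeleton
has $O(g^{d-1})=o(T)$ simplices, and $\E\sum r_{J_i}=N+o(T)$. The $\nu$-measure of the
inadmissible types is at most $(f(Q)\varepsilon)^{t+1}$. Consequently
\begin{equation}\label{reduction}
\E\,\beta(G_\omega)\le2\,\E\dim\ker A+\bigl(b^{O(1)}2^{-tb}+o(1)\bigr)T.
\end{equation}

\emph{Step 3. Comparison with independent ports.} Define a second matrix $A'$ with $N$
columns as follows. Each of $T$ independent copies receives a type $J$ with law $\nu$.
Each of its ports in $J$ is sent to an independent uniformly chosen column. The rows
are formed as before, using fixed orientations of the ports, and entries sent to the
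same column are added.

For each of the two matrices consider the incidence graph of the columns and the copies
of admissible type, labelled by types and ports. Explore it to a fixed depth from a
given column. At each new column the numbers of new copies of type $J$ attached by a
given port are asymptotically independent Poisson variables with means $\nu(J)/\bar r$.
Given that a copy is attached at this column, the probability that another of its ports
goes to a specified column is at most $g^{-1+o(1)}$, since at least one more vertex has
a prescribed image. So with probability $1-o(1)$ the exploration closes no cycle, and
both graphs converge locally to the same random labelled tree.

On a tree, the signs that come from orientations of ports can be removed by changing
the signs of columns and of all the rows of some copies. Now replace by zero the
columns of degree greater than $D$ in the incidence graphs. The resulting matrices have
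bounded norms. The diagonal entries of the powers of their Gram matrices are determined
by neighbourhoods of bounded radius, so Lemma~\ref{luck} applies. The limiting
proportion of replaced columns tends to $0$ as $D\to\infty$. Hence
\begin{equation}\label{comparison}
\E\dim\ker A=\E\dim\ker A'+o(N).
\end{equation}

\emph{Step 4. The kernel.} We use the first moment method of Gallager~\cite{G} for
low-density parity-check codes. Condition on the types in $A'$. We may assume that
$\sum r_{J_i}\sim N$. Take a vector in $\F_2^N$ of weight $\alpha N$ and put
$x=|1-2\alpha|$. By Proposition~\ref{block}(b), the rows of a copy of admissible type $J$
annihilate it with probability
$$2^{-r_J}\sum_{z\in D_J}(1-2\alpha)^{|z|}\le\psi(x)^{r_J},\qquad
\psi(x)=\Bigl(\frac{1+x^2}2\Bigr)^{1/4}\Bigl(\frac{1+x^\ell}2\Bigr)^{3/4}.$$
So the expected size of the kernel modulo $2$ is at most $\exp(N\max\Phi+o(N))$, where
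$$\Phi(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)+\ln\psi(x),\qquad0\le\alpha\le1/2.$$
The entropy in this formula is at most $\ln2-x^2/2$. If $x^{\ell-2}\le1/4$, it follows
that $\Phi\le-x^2/2+x^2/4+3x^\ell/4\le0$. Otherwise $\alpha\ell\le1$, as $\ell$ is large.
Then $x^\ell\le e^{-2\alpha\ell}\le1-2\alpha\ell/3$, and
$$\Phi(\alpha)\le\alpha\ln(e/\alpha)-\alpha\ell/4\le e^{-\ell/4}\le2^{-tb}.$$
The nullity over $\Q$ is at most the nullity modulo $2$. By Jensen's inequality,
\begin{equation}\label{nullity}
\E\dim\ker A'\le\bigl(2\cdot2^{-tb}+o(1)\bigr)N.
\end{equation}

\emph{Step 5. Inflation.} Since $N\sim\bar rT$ and $\bar r\le f(Q)$, the estimates
\eqref{reduction}--\eqref{nullity} give $\E\,\beta(G_\omega)\le b^{O(1)}2^{-tb}\,T$ for all
large $g$. Fix an outcome $G$ for which this holds with the expectation taken over
$\omega$ alone. The simplices of $G\langle b\rangle$ have at most $n_0b\le n$ vertices. Let
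$K$ be the disjoint union of $G\langle b\rangle$ and a simplex with $n$ vertices. Then
$\dim K=n-1$, the number of vertices of $K$ is at least $T$, and by
Lemma~\ref{operations}
$$\bar\beta(K)\le b^{O(1)}2^{-tb}\,T+2.$$
Letting $g\to\infty$, we obtain $\gamma_n\le b^{O(1)}2^{-tb}\le n^{O(1)}2^{-Cn}$. Since $C$
was arbitrary, the theorem follows.
\end{proof}

By Hochster's formula, $\hrk\Zs_K$ is also the sum of the Betti numbers of the face ring
$\Q[K]$ over the polynomial ring in $m$ variables~\cite{BP}. In algebraic terms,
Theorem~\ref{main} thus says that
$$c_nf(K)\,2^m\le\sum_i\dim\operatorname{Tor}_i^{\Q[x_1,\dots,x_m]}(\Q[K],\Q)\le f(K)\,2^m$$
for every face ring of Krull dimension $n$. By Theorem~\ref{decay}, no constant of the
form $2^{-Cn}$ can replace $c_n$. We have not determined the exact rate of decay of
$\gamma_n$: our results show only that $\log_2(1/\gamma_n)$ grows faster than linearly and
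is at most $(32n)^n$.

\end{document}
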